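\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,array}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Psm}{\mathbf{Psm}}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\Lift}{\mathbf{Lift}}
\newcommand{\GCat}{\mathbf{GrayCat}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Cmp}{\mathrm{Cmp}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\axA}{\mathsf{A}}
\newcommand{\axU}{\mathsf{U}}
\newcommand{\axV}{\mathsf{V}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ul}{\underline}

\title{Coherence for iterated pseudodistributive laws}
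\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gambino and Lobbia showed that the pseudomonads in a Gray-category $\K$ form a Gray-category $\Psm(\K)$. We describe all the iterates $\Psm^n(\K)$ and prove a coherence theorem for their cells. We then show that $\Psm$ is a monad on the homotopy category of Gray-categories, although it carries no strict monad structure. Finally, we find for every $n$ the least number of equations that axiomatise an $n$-fold pseudodistributive law. For a law between two given pseudomonads, where five axioms were known to suffice, this number is three.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context and motivation}

Distributive laws \cite{Beck} are the structure needed to compose two monads. Street's formal theory \cite{Street} explains them by one construction. The monads in a 2-category $\K$ form a 2-category $\Mnd(\K)$, a distributive law is an object of $\Mnd^2(\K)$, and composition makes $\Mnd$ itself a monad. Cheng \cite{Cheng} showed that an object of $\Mnd^n(\K)$ consists of $n$ monads with pairwise distributive laws satisfying the Yang--Baxter equation.

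For pseudomonads, the four equations of a distributive law become invertible 3-cells, and one has to decide which axioms to impose on them. Marmolejo \cite{Marmolejo} gave nine, Tanaka \cite{Tanaka} considered a tenth, and Marmolejo and Wood \cite{MW} reduced the list to eight. Walker \cite{Walker} reduced it to five, remarking that a better choice seemed unlikely. The counterpart of Street's construction is due to Gambino and Lobbia \cite{GL}. Answering a question of Lack \cite{LackPsm}, they proved that the pseudomonads in a Gray-category $\K$ form a Gray-category $\Psm(\K)$. They also showed that it is triequivalent to Marmolejo's Gray-category $\Lift(\K)$ of liftings, and that the objects of $\Psm^2(\K)$ are the pseudodistributive laws.

These results lead to several questions. What are the higher iterates of $\Psm$? Do the axioms make all diagrams commute, as they do for a single pseudomonad \cite{LackPsm}? Is $\Psm$ a monad? How many axioms are really needed?

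\subsection*{Main results}

We answer these four questions.
\begin{itemize}
\item Theorem~\ref{thm:iterate} describes the cells of $\Psm^n(\K)$ for every $n$. Its objects are the \emph{$n$-fold pseudodistributive laws} of Definition~\ref{def:system}, and it is triequivalent to $\Lift^n(\K)$.
\item Theorem~\ref{thm:coherence} states that every formal diagram of 3-cells built from such laws, their morphisms and their transformations commutes.
\item Theorem~\ref{thm:monad} shows that composition makes $\Psm$ a monad on the homotopy category of Gray-categories, and that $\Psm$ has no monad structure on the category of Gray-categories and Gray-functors.
\item Theorem~\ref{thm:three} shows that three axioms suffice for a pseudodistributive law $ST\to TS$: two triangles and the pentagon for the composite $TS$.
\item Theorem~\ref{thm:number} shows that the least number of equations axiomatising $n$-fold laws, including the axioms for the $n$ pseudomonads, is exactly
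\[
2n+3\binom n2+\binom n3+\binom n4 .
\]
In particular, Theorem~\ref{thm:three} is optimal.
\end{itemize}

The lower bound in Theorem~\ref{thm:number} applies to arbitrary equations in the usual data. The theorem also shows that Walker's five axioms are optimal among sublists of the ten known ones, so an improvement requires a different equation. Walker also gives a presentation with three axioms for different data, in which a decagon replaces two of the four 3-cells. Presentations with other data are outside the scope of our bound.

For one pseudomonad, Theorem~\ref{thm:coherence} is Lack's coherence theorem. Our proof is a rewriting argument in the tradition of Squier \cite{Squier}, which Forest and Mimram \cite{FM} have developed for Gray-categories. The treatment of units extends an argument of Kelly \cite{Kelly}, and for $n=2$ it recovers the redundancies found in \cite{MW,Walker}. The obstruction in Theorem~\ref{thm:monad} is the failure of strict interchange, which is familiar from the study of mapping spaces of Gray-categories \cite{BL,Gohla}. We get around it with a variant of the resolution used by Gohla \cite{Gohla}.

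\subsection*{Outline of the paper}

Section~\ref{sec:prelim} recalls $\Psm(\K)$. Section~\ref{sec:laws} introduces iterated laws and Section~\ref{sec:coherence} proves the coherence theorem. We apply it to the iterates of $\Psm$ in Section~\ref{sec:iterate} and to composition in Section~\ref{sec:monad}. Section~\ref{sec:number} counts axioms, using models constructed in Appendix~\ref{app:models}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Gray-categories}

We refer to \cite[Section~1]{GL} for the definition, and write $\GCat$ for the category of Gray-categories and Gray-functors in a sufficiently large universe. Juxtaposition denotes composition with 1-cells. In a hom-2-category, $\cdot$ denotes horizontal composition and $\ast$ vertical composition. For 2-cells $f\colon F\to F'$ and $g\colon G\to G'$, the \emph{interchanger} is the invertible 3-cell $g_f\colon gF'\cdot Gf\to G'f\cdot gF$.

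Two facts are used throughout. By the \emph{interchange law} of the hom-2-categories, 3-cells acting on different factors of a composite $f'\cdot f$ commute. By \emph{naturality} we mean that $g_f$ is natural in $f$ and $g$, and that the interchanger of composites is the pasting of the interchangers of their factors. Two automorphisms of 2-cells are \emph{conjugate} if an invertible 3-cell carries one to the other.

\subsection*{The Gray-category of pseudomonads}

We use the same letters for the structure of all pseudomonads. All 3-cells in the following list are invertible, except possibly $\alpha$.
\begin{itemize}
\item A \emph{pseudomonad} consists of $S\colon X\to X$, 2-cells $m\colon S^2\to S$ and $s\colon 1\to S$, and 3-cells $\mu\colon m\cdot Sm\to m\cdot mS$, $\lambda\colon m\cdot Ss\to 1$ and $\rho\colon 1\to m\cdot sS$, subject to (P1) and (P2).
\item A \emph{morphism} consists of a 1-cell $F$, a 2-cell $\phi\colon SF\to FS$, and 3-cells $\bar\phi\colon Fm\cdot\phi S\cdot S\phi\to\phi\cdot mF$ and $\tilde\phi\colon Fs\to\phi\cdot sF$, subject to (M1) and (M2).
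\item A \emph{transformation} consists of a 2-cell $p\colon F\to F'$ and a 3-cell $\bar p\colon\phi'\cdot Sp\to pS\cdot\phi$, subject to (T1) and (T2).
\item A \emph{modification} is a 3-cell $\alpha\colon p\to p'$ subject to (D).
\end{itemize}
We omit whiskering by 2-cells in the axioms. For later use, in the left column we underline the factors that are not precomposed with any 2-cell.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll@{\qquad}ll}
\text{(P1)}&\ul{\mu S}\ast\mu\ast\ul{S\mu}=\mu\ast\ul{m_m}\ast\mu,
&\text{(P2)}&\lambda S\ast\mu\ast S\rho=1,\\
\text{(M1)}&\ul{\mu F}\ast\bar\phi\ast\ul{S\bar\phi}=\bar\phi\ast\ul{m_\phi}\ast\bar\phi S\ast F\mu\ast\phi_m,
&\text{(M2)}&\lambda F\ast\bar\phi\ast S\tilde\phi=F\lambda\ast\phi_s,\\
\text{(T1)}&\ul{\bar\phi}\ast p_m^{-1}\ast\bar pS\ast\ul{S\bar p}=\bar p\ast\ul{m_p}\ast\bar\phi',
&\text{(T2)}&\tilde\phi\ast p_s^{-1}=\bar p\ast s_p\ast\tilde\phi',\\
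\text{(D)}&\ul{\bar p'}\ast\ul{S\alpha}=\alpha S\ast\ul{\bar p}.
\end{array}
\]
The composite of morphisms $(G,\psi)$ and $(F,\phi)$ is
\begin{equation}\label{eq:comp1}
\big(GF,\ G\phi\cdot\psi F,\ \ul{\bar\psi F}\ast G\bar\phi\ast\psi_\phi,\ \tilde\psi F\ast G\tilde\phi\big).
\end{equation}
Transformations are composed and whiskered by the rules
\begin{equation}\label{eq:comp2}
\overline{p'\cdot p}=\ul{\bar p}\ast\bar p',\qquad
\overline{qF}=q_\phi^{-1}\ast\ul{\bar qF},\qquad
\overline{Gp}=G\bar p\ast\ul{\psi_p}.
\end{equation}
Interchangers and the operations on modifications are those of $\K$.

\begin{theorem}[Gambino and Lobbia]\label{thm:GL}
These cells form a Gray-category $\Psm(\K)$. There is a Gray-functor from $\Psm(\K)$ to the Gray-category $\Lift(\K)$ of pseudomonads and liftings to pseudoalgebras, and it is a triequivalence.
\end{theorem}

\begin{proof}
See \cite[Theorems 2.5 and 3.4]{GL}.
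\end{proof}

Thus $\Psm$ is an endofunctor of $\GCat$. The forgetful Gray-functor $\Psm(\K)\to\K$ is faithful on 3-cells. It has a section $\Inc_\K$, which equips each object with the identity pseudomonad. The next fact is sketched in the proof of \cite[Theorem~4.5]{GL}.

\begin{lemma}\label{lem:homotopical}
The functor $\Psm$ preserves triequivalences.
\end{lemma}

\begin{proof}
By \cite{LackModel}, $\GCat$ has a model structure whose weak equivalences are the triequivalences and whose objects are all fibrant. The trivial fibrations are the Gray-functors that are surjective on objects, full on 1-cells and 2-cells, and fully faithful on 3-cells. The data above lift along such a Gray-functor one dimension at a time, and invertibility and the axioms are reflected. So $\Psm$ preserves trivial fibrations, and Ken Brown's lemma \cite[Lemma~1.1.12]{Hovey} applies.
\end{proof}

\section{Iterated pseudodistributive laws}\label{sec:laws}

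We treat laws, morphisms and transformations together. Fix $n\geq0$ and a 2-graph $\Gamma$, consisting of vertices, arrows $F$, and 2-arrows $p\colon F\to F'$ between parallel arrows. The main case is that of a single vertex and no arrows.

\subsection*{The data}

The \emph{letters} are the arrows of $\Gamma$, which have \emph{colour} $\infty$, and at each vertex an endoarrow $S_i$ of colour $i$, for $1\leq i\leq n$. A \emph{word} is a composable string of letters. We leave the vertices implicit. A \emph{chain of degree $r$} is a string
\[
i_1\cdots i_r,\qquad i_1\cdots i_{r-1}F\qquad\text{or}\qquad i_1\cdots i_{r-2}\,p,
\]
where $i_1\leq i_2\leq\cdots$ are finite colours. The word of a chain is obtained by replacing $i$ by $S_i$ and $p$ by its source. Below, $i<j$, and $A$ is a letter of greater colour than the entries preceding it. In a chain, $A$ is read as $k$ when $A=S_k$.

\begin{defn}\label{def:data}
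\emph{$n$-data of shape $\Gamma$} in $\K$ consist of an object for each vertex, a 1-cell for each letter, and the following.
\begin{itemize}
\item 2-cells $s_i\colon1\to S_i$, and a 2-cell $g_c$ for each chain $c$ of degree 2:
\[
g_{ii}=m_i\colon S_iS_i\to S_i,\qquad g_{iA}\colon S_iA\to AS_i,\qquad g_p=p\colon F\to F'.
\]
\item An invertible 3-cell $\omega_c$ for each chain $c$ of degree 3:
\begin{align*}
\omega_{iii}&\colon m_i\cdot S_im_i\to m_i\cdot m_iS_i,\\
\omega_{iiA}&\colon Am_i\cdot g_{iA}S_i\cdot S_ig_{iA}\to g_{iA}\cdot m_iA,\\
\omega_{ijj}&\colon g_{ij}\cdot S_im_j\to m_jS_i\cdot S_jg_{ij}\cdot g_{ij}S_j,\\
\omega_{ijA}&\colon Ag_{ij}\cdot g_{iA}S_j\cdot S_ig_{jA}\to g_{jA}S_i\cdot S_jg_{iA}\cdot g_{ij}A,\\
\omega_{ip}&\colon g_{iF'}\cdot S_ip\to pS_i\cdot g_{iF}.
\end{align*}
\item Invertible \emph{unit cells}
\[
m_i\cdot s_iS_i\to1,\quad m_i\cdot S_is_i\to1,\quad g_{iA}\cdot s_iA\to As_i,\quad g_{ij}\cdot S_is_j\to s_jS_i.
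\]
\end{itemize}
\end{defn}

\subsection*{Paths and moves}

A \emph{step} is one of the symbols $s_i$ or $g_c$, whiskered by words. In the first case it is a \emph{unit step}, and it inserts a letter. In the second it is \emph{proper}, and its \emph{support} consists of the one or two letters on which it acts. We call the steps $m_i$ \emph{merges} and the steps $g_{iA}$ \emph{crossings}. A \emph{path} is a composable sequence of steps. A \emph{move} changes a path by applying a generating 3-cell, an interchanger of two steps, or an inverse of these, to some consecutive steps. There are three kinds.
\begin{itemize}
\item A \emph{face} applies some $\omega_c$, or an interchanger of two proper steps, in either direction.
\item An \emph{exchange} applies an interchanger of two unit steps, in either direction.
\item The other moves are \emph{reductions} and their inverses. Exactly one reduction applies to a unit step followed by a proper step. It is a unit cell if the inserted letter lies in the support, and an interchanger or its inverse otherwise.
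\end{itemize}
Given $n$-data, paths and sequences of moves have \emph{values} in $\K$. A \emph{loop} is a closed sequence of moves, and it is \emph{trivial} if its value is an identity. Every 3-cell formed from the data by the operations of a Gray-category and inversion is the value of a sequence of moves. Hence every formal equation between such 3-cells says that some loop is trivial.

A reduction lowers the number of pairs consisting of a unit step and a later proper step. Two different reductions of one path act on disjoint pairs of steps, so they commute by the interchange law. By induction, all maximal sequences of reductions from a path $P$ end at the same path $\widehat P$ and have the same value $\theta_P\colon P\to\widehat P$. The \emph{reduced} path $\widehat P$ consists of proper steps followed by unit steps. The \emph{reduct} of a sequence of moves $\gamma\colon P\to P'$ is the 3-cell
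\[
\widehat\gamma=\theta_{P'}\ast\gamma\ast\theta_P^{-1}.
\]
Since reductions may be performed in any order, we have, for all paths $R$ and $R'$:
\begin{equation}\label{eq:context}
\text{if $\widehat\gamma$ is the value of $\gamma'\colon\widehat P\to\widehat{P'}$, then $R\cdot\gamma\cdot R'$ and $R\cdot\gamma'\cdot R'$ have the same reduct.}
\end{equation}

\subsection*{Maps}

A \emph{map} $f\colon W\to W'$ of parallel words is a colour-preserving function between their ordered sets of occurrences of letters, bijective in colour $\infty$, such that
\begin{equation}\label{eq:map}
x<x'\ \text{ and }\ \col(x)\geq\col(x')\quad\Longrightarrow\quad f(x)\leq f(x').
\end{equation}
In addition, each $x$ of colour $\infty$ is \emph{labelled} by a possibly empty string of 2-arrows from $x$ to $f(x)$. Under composition and juxtaposition, words and maps form a 2-category. Every step, and so every path, lies over an evident map. Moves do not change this map.

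Let $f\colon W\to W'$ be a surjective map. If $x<x'$ are adjacent and $f(x)\geq f(x')$, then by \eqref{eq:map} there is a proper step with support $\{x,x'\}$. Let $\In(f)$ consist of these steps and of the steps applying the first 2-arrow of a label. For $J\subseteq\In(f)$, the overlapping supports of the steps in $J$ group together into segments of $W$, each of which is the word of a chain. Let $q_J$ be the map which merges equal colours and reverses the order of the colours in each segment, and which applies the 2-arrows in $J$. We have $\In(q_J)=J$. A chain $c$ of degree $r$ determines $r-1$ steps, which we number from left to right, and we write $q_c$ for the corresponding map.

\begin{lemma}\label{lem:factor}
Let $f$ be a surjective map. The first step of a proper path over $f$ belongs to $\In(f)$. For every $J\subseteq\In(f)$ there is a unique map $f_J$ with $f=f_J\cdot q_J$.
\end{lemma}

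\begin{proof}
The first claim is clear for merges and 2-arrows. For a crossing it follows from \eqref{eq:map}, applied to the rest of the path. For the second claim, $f$ is weakly decreasing on each segment. By \eqref{eq:map} it identifies the letters of equal colour there, so it factors uniquely through $q_J$ as a labelled function. Let $y<y'$ be letters of the target of $q_J$ with $\col(y)\geq\col(y')$. If they come from the same segment, their preimages are in the opposite order, and $f_J(y)\leq f_J(y')$ because $f$ is weakly decreasing there. Otherwise their preimages are in the same order, and we use \eqref{eq:map} for $f$.
\end{proof}

If $J=\{a,b\}$, there are exactly two proper paths over $q_J$, starting with $a$ and with $b$, because each later step is forced. They are the two sides of a single face, which is an interchanger if the supports are disjoint and some $\omega_c$ otherwise. Following it by any proper path gives an \emph{initial face} of type $\{a,b\}$. All other faces between proper paths preserve the first step.

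\begin{lemma}\label{lem:connected}
Every map lies under some path. Two paths over the same map are joined by a sequence of moves, and two proper paths over the same map are joined by a sequence of faces.
\end{lemma}

\begin{proof}
For surjective $f$ we use induction on its \emph{size}, the number of pairs $x<x'$ with $f(x)\geq f(x')$ plus the total length of the labels. If $\In(f)$ is empty, then $f$ is an identity and only the empty proper path lies over it. Otherwise each $f_{\{a\}}$ has smaller size. So there are proper paths with any given first step $a\in\In(f)$, and they are joined by faces preserving that step. Initial faces join different first steps.

A general map factors uniquely as a surjective map followed by the inclusion of its image, and a reduced path realises this factorisation. The unit paths over an inclusion correspond to the orderings of the missing letters, and exchanges correspond to adjacent transpositions.
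\end{proof}

\subsection*{The axioms}

The \emph{standard conditions} on $n$-data are the following.
\begin{itemize}
\item $\axA(c)$, for a chain $c$ of degree 4: every loop of faces between proper paths over $q_c$ is trivial.
\item $\axU(c;r)$, for a chain $c$ of degree 3 whose $r$-th letter has finite colour. Let $u$ be the unit step inserting that letter. Both sides of $\omega_c\cdot u$ reduce to the same path, so its reduct is an automorphism $\delta(c;r)$. The condition is $\delta(c;r)=1$.
\item $\axV(ij)$, for $i\leq j$. Let $\kappa$ be the exchange between the two unit paths from the empty word to $S_iS_j$. The reduced forms of the two sides of $g_{ij}\cdot\kappa$ are equal if $i=j$, and differ by an exchange $\kappa'$ if $i<j$. The condition is that the resulting loop $\nu_{ij}$ is trivial.
\end{itemize}
The \emph{triangles} are the conditions $\axU(iii;2)$, $\axU(iiA;2)$ and $\axU(ijj;2)$. We shall see in Lemma~\ref{lem:faces} that each $\axA(c)$ amounts to one equation.

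\begin{defn}\label{def:system}
An \emph{$n$-system of shape $\Gamma$} consists of $n$-data satisfying the triangles and all the conditions $\axA(c)$. An \emph{$n$-fold pseudodistributive law} is an $n$-system whose shape is a single vertex.
\end{defn}

An $n$-fold law thus has $\binom{n+3}4+n^2$ axioms. For distinct colours, $\omega_{ijk}$ is a Yang--Baxter 3-cell and $\axA(ijkl)$ is a Zamolodchikov tetrahedron equation ({\em cf.}~\cite{KV}). Table~\ref{tab:two} identifies the standard conditions involving two colours.

\begin{table}[htb]
\begin{tabular}{|c|c|c||c|c|}
\hline
Here&\cite{GL}&\cite{Walker}&Here&\cite{GL}\\ \hline
$\axA(1112)$&(C1)&(W3)&$\axU(112;3)$&(C3)\\
$\axA(1122)$&(C5)&(W5)&$\axV(12)$&(C4)\\
$\axA(1222)$&(C7)&(W4)&$\axU(122;1)$&(C6)\\
$\axU(112;2)$&(C2)&(W1)&$\axU(112;1)$&(C9)\\
$\axU(122;2)$&(C8)&(W2)&$\axU(122;3)$&(C10)\\ \hline
\end{tabular}
\medskip
\caption{The standard conditions for a pseudodistributive law.}
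\label{tab:two}
\end{table}

\section{The coherence theorem}\label{sec:coherence}

Let $\D_n(\Gamma)$ be the Gray-category presented by an $n$-system of shape $\Gamma$. Its 1-cells are the words and its 2-cells are the paths. No paths are identified, since any sesquicategory becomes a Gray-category when one 3-cell is inserted between any two parallel 2-cells.

\begin{theorem}\label{thm:coherence}
In an $n$-system every loop is trivial. Thus there is exactly one 3-cell between two parallel 2-cells of $\D_n(\Gamma)$ if they lie over the same map, and none otherwise. In particular, $\D_n(\Gamma)$ is triequivalent to the 2-category of words and maps.
\end{theorem}

The proof needs three lemmas. We state them for arbitrary $n$-data, since in Section~\ref{sec:number} only some of the axioms will be available. Loops of faces are understood to pass through proper paths.

If $J$ has three elements, recording first steps turns a loop of faces over $q_J$ into a closed walk on the triangle with vertex set $J$. We call the loop \emph{basic} if this walk has winding number $\pm1$. Basic loops exist: take one initial face of each type and join them by faces preserving the first step. We say that a chain $c$ \emph{occurs} in a surjective map $f$ if $f=f'\cdot q\cdot f''$, where $f''$ is surjective and $q$ is a whiskering of $q_c$.

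\begin{lemma}\label{lem:faces}
Let $f$ be a surjective map. Suppose that, for each chain $c$ of degree $4$ occurring in $f$, some basic loop over $q_c$ is trivial. Then all loops of faces over $f$ are trivial. In particular, $\axA(c)$ is equivalent to the triviality of any one basic loop over $q_c$.
\end{lemma}

\begin{proof}
We use induction on the size of $f$. For $a\in\In(f)$, choose a proper path $P_a$ over $f$ starting with $a$. Any other such path is joined to $P_a$ by faces preserving the first step. By the inductive hypothesis for $f_{\{a\}}$, the resulting 3-cell does not depend on the faces chosen. Transporting an initial face of type $\{a,b\}$ along these 3-cells gives a 3-cell $t_{ab}\colon P_a\to P_b$. It does not depend on the path over $f_{\{a,b\}}$ which follows the face. Indeed, two such paths are joined by faces, and these commute with the initial face by the interchange law. Also $t_{ba}=t_{ab}^{-1}$.

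The value of a loop is therefore conjugate to the composite of the $t_{ab}$ along its walk in the complete graph on $\In(f)$. It suffices to show that the composite around each triangle $J\subseteq\In(f)$ is an identity. For this we need one trivial basic loop over $q_J$, which we then follow by a path over $f_J$. If the supports of $J$ form one segment, the hypothesis provides it. Otherwise the word splits into two parts, one containing a step $b\in J$ and the other containing the remaining steps $a,a'$. Naturality of the interchanger of $b$ with the face of type $\{a,a'\}$ then gives a trivial loop with one initial face of each type.

For the last claim, the only chain of degree 4 occurring in $q_c$ is $c$. Indeed, after any step either a letter or the 2-arrow has been used up, or two letters are in decreasing order of colour, and this cannot be undone.
\end{proof}

Let $u$ be a unit step inserting a letter $e$, and let $P$ be a proper path starting at its target. The reduced form of $P\cdot u$ is $v\cdot\partial P$. Here $\partial P$ is obtained by \emph{deleting $e$}: we erase the steps involving $e$, up to and including its first merge. The path $v$ is empty if $e$ is merged, and is the unit step inserting $e$ otherwise. The map under $\partial P$ is the restriction of the map under $P$, and initial segments of $P$ give initial segments of $\partial P$.

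A face $R\cdot\omega_c^{\pm1}\cdot P$ \emph{exposes $e$ as $(c;r)$} if $e$ is not merged in $P$ and becomes the $r$-th letter of the word of $c$. Here and below we suppress some whiskerings by words.

\begin{lemma}\label{lem:delete}\leavevmode
\begin{enumerate}[(i)]
\item Let $\gamma$ be a face between proper paths. Suppose that $\gamma$ does not expose $e$, or that it exposes $e$ as $(c;r)$ and $\axU(c;r)$ holds. Then the reduct of $\gamma\cdot u$ is the value of $v\cdot\partial\gamma$, where $\partial\gamma$ is a face or an identity. In general, if $R\cdot\omega_c\cdot P$ exposes $e$ as $(c;r)$, the reduct is an automorphism conjugate to $R\cdot\delta(c;r)\cdot\partial P$.
\item Let $\kappa$ be the exchange of two unit steps inserting $e$ and $e'$, and let $a$ be a proper step whose support is not $\{e,e'\}$. If $a$ merges $e$ or $e'$, the reduct of $a\cdot\kappa$ is an identity. Otherwise it is the value of an exchange.
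\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\gamma=R\cdot\omega\cdot P$ and first reduce $P\cdot u$ to $v_0\cdot\partial P$. If $v_0$ is empty, we obtain the face $R\cdot\omega\cdot\partial P$. Otherwise $v_0$ inserts $e$, and there are three cases.
\begin{itemize}
\item If $\omega$ does not act on $e$, then by naturality the reduct of $\omega\cdot v_0$ is the same face with $e$ omitted, followed by a unit step. When $\omega$ is an interchanger and $e$ lies between the two supports, we use naturality for one of the two outer steps.
\item If $\omega$ is the interchanger of $a$ and $b$, and $e$ lies in the support of $a$, then the reduct of $\omega\cdot v_0$ is an identity. This is naturality of the interchanger of $b$ with the unit cell.
\item If $\omega=\omega_c$ exposes $e$, then the reduct of $\omega\cdot v_0$ is $\delta(c;r)$.
\end{itemize}
We conclude by \eqref{eq:context}. In the first case, the remaining reductions take place after the face and commute with it by the interchange law.

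(ii) One of the letters, say $e'$, lies outside the support of $a$. If $e$ lies in the support, use naturality of the interchanger of the unit step for $e'$ with the unit cell for $a$ and $e$. Otherwise the three steps are disjoint, and we use naturality for an outermost one.
\end{proof}

\begin{lemma}\label{lem:kelly}
Assume the triangles. For a chain $c$ of degree $3$ whose $r$-th letter has finite colour, let $c^{(r)}$ be obtained by doubling that letter.
\begin{enumerate}[(i)]
\item If $r=1$ or $r=3$, then $\axA(c^{(r)})$ implies $\axU(c;r)$.
\item In an $n$-system, all the standard conditions hold.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following \emph{cancellation} rule. Let $\delta$ be an automorphism of a 2-cell $W\to W'$, and let $R\colon S_iW'\to W'$ satisfy $R\cdot s_iW'\cong1$. Then $R\cdot S_i\delta\cdot s_iW$ is conjugate to $R\cdot s_iW'\cdot\delta$ by naturality, and hence to $\delta$. So $R\cdot S_i\delta\cdot P=1$ implies $\delta=1$ whenever $P\cdot u'\cong s_iW$ for some $u'$. In each application the required isomorphisms exist by Lemma~\ref{lem:connected}.

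(i) Let $r=1$. Call the two copies of the doubled letter $z<e$, and let $i$ be their colour. Consider a face over $q_{c^{(1)}}$ exposing $e$. Suppose first that one of its letters comes from $z$. That letter is adjacent to $e$, and no letter of colour at most $i$ can lie to its left. So the associated condition is a triangle. Otherwise the face acts on the whole of $c$, and we call it \emph{special}. The special faces are the initial faces of type $\{2,3\}$, so some loop $\ell$ contains exactly one of them, say $R\cdot S_i\omega_c$.

The loop $\ell$ is trivial, hence so is the reduct of $\ell\cdot u$. By Lemma~\ref{lem:delete}, the other faces of $\ell$ contribute a loop of faces over $q_c$. This loop is trivial, as there is only one face over $q_c$ up to inversion. Therefore $R\cdot S_i\delta(c;1)=1$, and we cancel. The case $r=3$ is the mirror image, with $e<z$.

(ii) The remaining conditions $\axU$ are $\axU(hiA;2)$ with $h<i<\col(A)$. Write the word of $hiiA$ as $S_h\,z\,e\,A$. A face which exposes $e$ and involves $z$ requires a triangle or $\axU(hii;3)$, which holds by (i). Any other face exposing $e$, again called special, has the form $R\cdot S_i\omega_{hiA}^{\pm1}\cdot P$, where $P$ is step 1, the crossing of $S_h$ and $z$.

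The paths starting with step 1 fall into two classes according to their second step. Each class is connected by faces preserving the first two steps, and the special faces are the faces between the two classes. Initial faces of type $\{1,2\}$ meet one class and those of type $\{1,3\}$ meet the other. So there is a loop with one initial face of each type and exactly one special face. As in (i), $R\cdot S_i\delta(hiA;2)\cdot\partial P=1$. We cancel, taking for $u'$ the unit step inserting $z$.

For $\axV(ij)$, write $S_iS_iS_j$ as $z\,e\,e'$, and let $\kappa$ be the exchange of the unit steps inserting $e$ and $e'$. The source of $\omega_{iij}$ has the form $R\cdot S_ig_{ij}$, and its target is $g_{ij}\cdot m_iS_j$. The reduct of $g_{ij}\cdot m_iS_j\cdot\kappa$ is an identity by Lemma~\ref{lem:delete}(ii). By the conditions $\axU$, so is the reduct of $\omega_{iij}$ precomposed with either side of $\kappa$. By the interchange law, so is the reduct of $R\cdot S_ig_{ij}\cdot\kappa$. If $i<j$, two applications of Lemma~\ref{lem:delete}(ii) give the same for $R\cdot S_i\kappa'$. All other moves in $R\cdot S_i\nu_{ij}$ are reductions or their inverses. So this loop is trivial, and we cancel.
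\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherence}]
All standard conditions hold by Lemma~\ref{lem:kelly}. Call a sequence of moves \emph{good} if its reduct is the value of a sequence of faces and exchanges between reduced paths. Good sequences are closed under composition and inversion. Reductions are good, as are faces between proper paths and exchanges between unit paths. So every sequence is good, provided that adding a step at either end preserves goodness.

By \eqref{eq:context}, it suffices to check this for a single face or exchange $\gamma$ between reduced paths. Adding a proper step at the start or a unit step at the end leaves the paths reduced. There are two other cases.

Suppose that a unit step is added at the start. If $\gamma$ is a face, apply Lemma~\ref{lem:delete}(i). If $\gamma$ is an exchange, the reductions take place before $\gamma$ and commute with it.

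Suppose that a proper step is added at the end. If $\gamma$ is a face, the reductions take place after $\gamma$ and commute with it. If $\gamma$ is an exchange, reduce until the new step either disappears or comes directly after the two exchanged steps. In the latter case apply Lemma~\ref{lem:delete}(ii) or a condition $\axV$. This leaves an identity or an exchange, and the remaining reductions take place before it.

Every loop is therefore conjugate to a loop of faces and exchanges between reduced paths. By the interchange law, this is the horizontal composite of a loop of faces and a loop of exchanges. The first is trivial by Lemma~\ref{lem:faces}. The second is a loop in the Cayley graph of a symmetric group, so it is generated by the squares and hexagons of the Coxeter presentation. The squares are trivial by the interchange law and the hexagons by naturality. The remaining assertions follow from Lemma~\ref{lem:connected}.
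\end{proof}

\section{The Gray-category of iterated pseudodistributive laws}\label{sec:iterate}

A \emph{diagram of shape $\Gamma$} in a Gray-category is a morphism from $\Gamma$ to its underlying 2-graph. Taking for $\Gamma$ a single vertex, arrow or 2-arrow, the next theorem describes all the cells of $\Psm^n(\K)$.

\begin{theorem}\label{thm:iterate}
Diagrams of shape $\Gamma$ in $\Psm^n(\K)$ correspond bijectively to $n$-systems of shape $\Gamma$ in $\K$, naturally in $\K$ and $\Gamma$. A 3-cell $p\to p'$ of $\Psm^n(\K)$ is a 3-cell of $\K$ satisfying \textup{(D)} with respect to $\omega_{ip}$ and $\omega_{ip'}$ for each $i$. Moreover, $\Psm^n(\K)$ is triequivalent to $\Lift^n(\K)$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $\K$ at once. The case $n=0$ is trivial. A diagram in $\Psm^{n-1}(\Psm(\K))$ is by induction a system in $\Psm(\K)$, with colours $2,\dots,n$. Equations between 3-cells of $\Psm(\K)$ are checked in $\K$. So this is a system in $\K$ with those colours, together with a lifting of each of its generating cells to $\Psm(\K)$. Table~\ref{tab:induction} lists what such liftings consist of.

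\begin{table}[htb]
\begin{tabular}{|l|l|l|}
\hline
Cell&New data&New conditions\\ \hline
object&$S_1$, $m_1$, $s_1$, $\omega_{111}$, two unit cells&(P1) $=\axA(1111)$, (P2) $=\axU(111;2)$\\
letter $A$&$g_{1A}$, $\omega_{11A}$, unit cell on $g_{1A}\cdot s_1A$&(M1) $=\axA(111A)$, (M2) $=\axU(11A;2)$\\
$g_c$&$\omega_{1c}$&(T1) $=\axA(11c)$, (T2) $=\axU(1c;1)$\\
$s_j$&unit cell on $g_{1j}\cdot S_1s_j$&(T1) $=\axU(11j;3)$, (T2) $=\axV(1j)$\\
$\omega_c$&none&(D) $=\axA(1c)$\\
unit cell on $g_c\cdot u$&none&(D) $=\axU(1c;r+1)$\\ \hline
\end{tabular}
\medskip
\caption{Adding the colour 1. In the last row, $u$ inserts the $r$-th letter.}
\label{tab:induction}
\end{table}

The new data are exactly those of Definition~\ref{def:data} involving the colour 1, once $\rho$ and $\tilde\phi$ are inverted. To verify the last column, expand each axiom into a loop using \eqref{eq:comp1} and \eqref{eq:comp2}.

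For the entries $\axU$, the loop consists of the indicated move $\omega\cdot u$, reductions and inverse reductions. So it is trivial exactly when the indicated $\delta$ is an identity. For $\axV(1j)$, the loop is $\nu_{1j}$.

For the entries $\axA$, we obtain a loop of faces, and only the underlined factors contain initial faces. In (P1), (M1) and (T1), read from left to right, the three underlined factors contain one initial face each, of types $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$. In (D), the factor $S_1\omega_c$ has type $\{2,3\}$. By \eqref{eq:comp2}, each of $\bar p$ and $\bar p'$ contains one initial face, which comes from the first step of the corresponding side of $\omega_c$. These have types $\{1,3\}$ and $\{1,2\}$. All four loops are therefore basic, and Lemma~\ref{lem:faces} applies.

The new conditions include all the triangles and all the $\axA(c)$ involving the colour 1. The others follow from the axioms of an $n$-system by Lemma~\ref{lem:kelly}. This proves the first claim. At each stage of the induction a 3-cell acquires one instance of (D), which gives the second. Finally, Lemma~\ref{lem:homotopical} and Theorem~\ref{thm:GL} give inductively triequivalences
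\[
\Psm(\Psm^{n-1}(\K))\to\Psm(\Lift^{n-1}(\K))\to\Lift^n(\K).\qedhere
\]
\end{proof}

\begin{cor}
Axiom \textup{(T2)} is redundant in the definition of $\Psm(\K)$.
\end{cor}

\begin{proof}
It is $\axU(1p;1)$, so Lemma~\ref{lem:kelly}(i) derives it from (T1) and the triangles.
\end{proof}

\section{Composition of pseudomonads}\label{sec:monad}

Let $\mathrm{Ho}(\GCat)$ be the localisation of $\GCat$ at the triequivalences. By Lemma~\ref{lem:homotopical}, $\Psm$ induces an endofunctor of it. For $n=2$ we write $S=S_1$ and $T=S_2$.

\begin{theorem}\label{thm:monad}\leavevmode
\begin{enumerate}[(i)]
\item $\Psm$ is a monad on $\mathrm{Ho}(\GCat)$, with unit $\Inc$ and with a multiplication that sends a pseudodistributive law to the composite pseudomonad $TS$.
\item The endofunctor $\Psm$ of $\GCat$ admits no monad structure.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:iterate}, any construction on diagrams of shape $\Gamma$ in $\Psm^n(\K)$ which is natural in $\K$ is determined by the universal case $\K=\D_n(\Gamma)$. In that case parallel 3-cells are equal. In particular, two parallel morphisms or transformations of pseudomonads agree there as soon as their underlying 1-cells and 2-cells do. We refer to this argument as \emph{coherence}.

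For a Gray-category $\LL$, let $\Q\LL$ have the same objects, with the composable strings $W$ of 1-cells of $\LL$ as its 1-cells. Its 2-cells and 3-cells are those of $\LL$ between the composites $\langle W\rangle$. Composition of strings is a natural triequivalence $\varepsilon\colon\Q\LL\to\LL$.

Call a family of Gray-functors $\Q\Psm^n(\K)\to\Psm(\K)$ \emph{normal} if the following hold. It is natural in $\K$ and commutes with the forgetful Gray-functors to $\K$. It sends each object to a pseudomonad on $C=S_n\cdots S_1$. It sends a string $(F)$ of length one to a morphism whose 2-cell $CF\to FC$ is the composite of the $n$ crossings $g_{iF}$.

\begin{lemma}\label{lem:normal}
There is a normal family $\Cmp$ for $n=2$. For each $n$, any two normal families are equal in $\mathrm{Ho}(\GCat)$.
\end{lemma}

\begin{proof}
Choose paths $C^2\to C$ and $1\to C$. There is at most one map from a given word to $C$, or to $FC$ with a given label. So Theorem~\ref{thm:coherence} supplies the 3-cells, and proves the axioms, that make $C$ a pseudomonad, each 1-cell $F$ of $\Psm^2(\K)$ a morphism $F^\circ$, and each 2-cell $p$ a transformation $p^\circ$. By coherence, $p\mapsto p^\circ$ preserves identities and vertical composition.

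For a string $W=(F_1,\dots,F_k)$ with $k\geq0$, put $\Cmp(W)=F_1^\circ\cdots F_k^\circ$. The morphisms $\Cmp(W)$ and $\langle W\rangle^\circ$ have the same 1-cell, and their 2-cells are paths over the same map. So there is an invertible transformation $\chi_W\colon\Cmp(W)\to\langle W\rangle^\circ$ whose underlying 2-cell is an identity. For $p\colon W\to W'$, put $\Cmp(p)=\chi_{W'}^{-1}\cdot p^\circ\cdot\chi_W$. For a 1-cell $G$ and a 2-cell $p\colon F\to F'$, coherence gives
\[
\chi_{(G,W)}=\chi_{(G,\langle W\rangle)}\cdot G^\circ\chi_W,\qquad
\chi_{(G,F')}\cdot G^\circ p^\circ=(Gp)^\circ\cdot\chi_{(G,F)},
\]
and the analogous equations with $G$ on the right. Hence $\Cmp$ preserves whiskering. The 3-cell of $p^\circ$ is the pasting of $T\omega_{1p}$ and $\omega_{2p}S$, so a 3-cell $\alpha$ of $\Psm^2(\K)$ satisfies (D) for $C$. Put $\Cmp(\alpha)=\alpha$. Interchangers and the operations on 3-cells are preserved because $\Psm(\K)\to\K$ is faithful on 3-cells.

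Now let $H$ and $H'$ be normal. By Theorem~\ref{thm:coherence}, for each object $X$ the identity 1-cell and the identity 2-cell of $C$ underlie an isomorphism $\iota\colon HX\to H'X$. By coherence, the equation $\iota H(-)=H'(-)\iota$ holds on strings of length one, and hence on all strings. For the same reason it holds on 2-cells between strings of length one, and on the 2-cells $W\to(\langle W\rangle)$ given by identities. These 2-cells, with the inverses of the latter, generate all 2-cells. The equation holds on 3-cells by faithfulness. So $\iota$ is a Gray-natural isomorphism.

Finally, isomorphic Gray-functors into $\LL$ are equal in $\mathrm{Ho}(\GCat)$. They factor through the two projections from the Gray-category of isomorphisms in $\LL$, and these projections are triequivalences with a common section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monad}]
(i) The multiplication is $\Cmp\circ\varepsilon^{-1}$. Every Gray-functor $H\colon\Q\LL\to\LL'$ has a unique lift $H^\sharp\colon\Q\LL\to\Q\LL'$ with $\varepsilon H^\sharp=H$ which preserves strings of length one. Similarly, regarding the underlying 1-cells of pseudomonads and morphisms as strings of length one defines a natural Gray-functor $\xi\colon\Q\Psm(\LL)\to\Psm(\Q\LL)$ with $\Psm(\varepsilon)\xi=\varepsilon$. Here we use that $\Psm(\varepsilon)$, like $\varepsilon$, is bijective on the 2-cells and 3-cells between given 1-cells.

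After precomposition with $\varepsilon$, the two sides of the associative law become
\[
\Cmp_\K\circ(\Cmp_{\Psm(\K)})^\sharp\qquad\text{and}\qquad\Cmp_\K\circ(\Psm(\Cmp_\K)\,\xi)^\sharp .
\]
Both send an object to a pseudomonad on $S_3S_2S_1$. By \eqref{eq:comp1}, both send $(F)$ to a morphism with 2-cell $g_{3F}S_2S_1\cdot S_3g_{2F}S_1\cdot S_3S_2g_{1F}$. So they are normal. In the same way, the two composites in the unit laws give normal families for $n=1$, and so does $\varepsilon$. We conclude by Lemma~\ref{lem:normal}.

(ii) Suppose that there is a monad structure, with multiplication $H$. If $\K$ is free on a single cell of dimension at most 3, then $\Inc_\K$ is an isomorphism, and that cell is determined by its boundary. By naturality and induction on the dimension, the unit is $\Inc$.

Apply $H$ to the universal object and the universal 1-cell $F$ of $\Psm^2$. The unit laws say that erasing either colour from the result gives the universal pseudomonad, or morphism, of the other colour. Hence the word underlying the resulting pseudomonad is $S_iS_j$ with $\{i,j\}=\{1,2\}$. The resulting morphism has 1-cell $F$. Its path $S_iS_jF\to FS_iS_j$ contains one step $g_{1F}$, one step $g_{2F}$, and no merges or unit steps. It contains no step $g_{12}$ either, since the order of $S$ and $T$ is the same at both ends. So it is $g_{iF}S_j\cdot S_ig_{jF}$.

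Now take the universal composable pair $G$, $F$. By naturality and \eqref{eq:comp1}, the 2-cells of $H(GF)$ and $H(G)H(F)$ are respectively
\begin{gather*}
S_iS_jGF\to S_iGS_jF\to S_iGFS_j\to GS_iFS_j\to GFS_iS_j,\\
S_iS_jGF\to S_iGS_jF\to GS_iS_jF\to GS_iFS_j\to GFS_iS_j.
\end{gather*}
These are different paths, so $H$ does not preserve composition.
\end{proof}

\section{The number of axioms}\label{sec:number}

From now on $\Gamma$ is a single vertex. Consider 2-data, put $C=TS$, and let
\[
M=m_2S\cdot T^2m_1\cdot Tg_{12}S\colon C^2\to C.
\]
Choose a sequence of faces $\Omega\colon M\cdot CM\to M\cdot MC$. Its value is the \emph{associator of the composite}. By Lemma~\ref{lem:faces} it does not depend on the choice, even without axioms. Indeed, $C^3$ has no subsequence of four letters with weakly increasing colours, so by \eqref{eq:map} no chain of degree 4 occurs in $C^3\to C$. The \emph{pentagon for $TS$} is axiom (P1) for $(C,M,\Omega)$.

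\begin{theorem}\label{thm:three}
Let $S$ and $T$ be pseudomonads on the same object. A 2-cell $ST\to TS$ with the four usual invertible 3-cells is a pseudodistributive law if and only if it satisfies $\axU(112;2)$, $\axU(122;2)$ and the pentagon for $TS$.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:coherence}. Conversely, assume them. All triangles hold, and by Lemma~\ref{lem:kelly} so do all conditions $\axU$ in a single colour. We must prove $\axA(1112)$, $\axA(1122)$ and $\axA(1222)$. The pentagon is a trivial loop of faces $\pi$ whose paths start at
\[
C^4=(y_1x_1)(y_2x_2)(y_3x_3)(y_4x_4),
\]
where the $x_k$ have colour 1 and the $y_k$ have colour 2. By Lemma~\ref{lem:delete}, deleting a letter from a trivial loop gives a trivial loop, provided that another letter of its colour remains and the conditions for the faces exposing it hold.

Suppose that such deletions leave one letter in each block, forming the word of a chain $c$. We claim that the resulting loop over $q_c$ is basic. A path starting with $M$ on blocks $k$ and $k+1$ becomes a path with first step $k$. So the three copies of $\Omega$ that follow such an $M$ do not change the first step. Each path in $M\cdot\Omega C$ starts by multiplying the first three blocks, so it becomes a path with first step 1 or 2. Likewise $M\cdot C\Omega$ gives first steps 2 or 3, and $M\cdot M_M$ gives first steps 1 or 3. The walk therefore traverses each side of the triangle once, up to backtracking. This proves the claim, and $\axA(c)$ follows by Lemma~\ref{lem:faces}.

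The leftmost letter of colour 2 can be exposed only as $(222;1)$, $(122;2)$ or $(112;3)$. The last case needs two letters of colour 1 to its left, and proper steps never increase the number of these. Symmetrically, the rightmost letter of colour 1 can be exposed only as $(111;3)$, $(112;2)$ or $(122;1)$, and the last case needs two letters of colour 2 to its right. So we may delete $y_1$, $x_4$, $y_2$ and $x_3$, in this order. This leaves $x_1x_2y_3y_4$ and proves $\axA(1122)$.

Lemma~\ref{lem:kelly}(i) now gives $\axU(112;3)$ and $\axU(122;1)$, so the leftmost $y$ and the rightmost $x$ may be deleted wherever they lie. Deleting $y_1,y_2,y_3,x_4$ from $\pi$ proves $\axA(1112)$. Deleting $x_4,x_3,x_2,y_1$ proves $\axA(1222)$.
\end{proof}

Call a set $E$ of loops \emph{complete} if, in every Gray-category, $n$-data form an $n$-fold pseudodistributive law exactly when all loops in $E$ are trivial. The \emph{colour set} of a loop is the set of colours in the target word of its paths. It contains every colour appearing in the loop.

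\begin{theorem}\label{thm:number}\leavevmode
\begin{enumerate}[(i)]
\item The least size of a complete set is $2n+3\binom n2+\binom n3+\binom n4$. More precisely, a complete set contains at least $2$, $3$, $1$, $1$ loops with colour set $I$ whenever $I$ has $1$, $2$, $3$, $4$ elements respectively.
\item The least size of a complete set of standard conditions is $\binom{n+3}4+n^2$.
\end{enumerate}
\end{theorem}

For the upper bound in (i), it remains to combine the three conditions $\axA$ in three colours.

\begin{lemma}\label{lem:triple}
There is a loop $\ell$ with the following property: 3-data whose restrictions to all pairs of colours are laws form a 3-fold law if and only if $\ell$ is trivial.
\end{lemma}

\begin{proof}
Put $C=S_3S_2S_1$ and choose a path $M\colon C^2\to C$. For automorphisms $\alpha$ and $\beta$ of 2-cells $W\to C$ and $W'\to C$, put
\[
\alpha\odot\beta=M\cdot C\beta\cdot\alpha W'.
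\]
The same formula defines an operation on loops. It respects conjugacy. By naturality, precomposing $\alpha\odot\beta$ with paths $P$ into $W$ and $P'$ into $W'$ gives a conjugate of $(\alpha\cdot P)\odot(\beta\cdot P')$.

Let $o\colon1\to C$ be any path. By Lemma~\ref{lem:connected} we have $M\cdot Co\cong1\cong M\cdot oC$. So $\alpha\odot1_o$ and $1_o\odot\alpha$ are conjugate to $\alpha$, by 3-cells that do not depend on the automorphism $\alpha$. In particular, $x\mapsto x\odot1_o$ and $x\mapsto1_o\odot x$ are two isomorphisms from $\mathrm{Aut}(o)$ onto the same group, both given by conjugation. Their images commute, so this group is abelian and the two isomorphisms coincide. Hence
\begin{equation}\label{eq:EH}
x\odot x^{-1}=1\qquad\text{for all }x\in\mathrm{Aut}(o).
\end{equation}

Let $\ell_1,\ell_2,\ell_3$ be basic loops for the chains $1123$, $1223$, $1233$. Let $N_r$ be a unit path from the empty word to the word of the $r$-th chain, inserting the first letter last, and put $z_r=\ell_r\cdot N_r$. Define
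\[
\ell=\ell_1\odot\big((\ell_2\odot z_2^{-1})\odot(\ell_3\odot z_3^{-1})\big).
\]
This loop is trivial in a 3-fold law. Conversely, suppose that it is trivial. Precomposing with $N_2$ and $N_3$ and using \eqref{eq:EH} shows that $\ell_1$ is trivial. So $\axA(1123)$ holds, and with it $\axU(123;1)$ by Lemma~\ref{lem:kelly}(i).

In $\ell_2$ and $\ell_3$ the first letter can be exposed only as $(122;1)$, $(123;1)$ or $(133;1)$, and these conditions all hold. Deleting it gives loops over $q_{223}$ and $q_{233}$, which are trivial. By Lemma~\ref{lem:delete}, $z_2$ and $z_3$ are trivial. Precomposing $\ell$ with $N_1$ and $N_3$ now shows that $\ell_2$ is trivial, and precomposing with $N_1$ and $N_2$ does the same for $\ell_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
(i) Take (P1) and (P2) for each colour, the three conditions of Theorem~\ref{thm:three} for each pair, the loop of Lemma~\ref{lem:triple} for each triple, and a basic loop for each chain with four distinct colours. This set is complete and has the stated size.

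For the lower bound, let $E$ be complete and let $I$ be a set of colours, which we rename $1,\dots,|I|$. By Lemma~\ref{lem:zero}, the loops of $E$ with colour set contained in $I$ form a complete set for the colours in $I$.

We use \emph{scalar models}. These live in the strict 3-category with one cell in each dimension up to 2, whose 3-cells form the additive group of the field $\mathbb F_2$. Data in it assign an arbitrary scalar to each generating 3-cell, and each loop imposes one homogeneous linear equation.
\begin{itemize}
\item If $|I|=1$, there are three scalars. Axioms (P1) and (P2) give the independent equations $\mu=0$ and $\lambda+\mu+\rho=0$. So two loops are needed.
\item If $|I|=2$, set the scalars in a single colour to zero, so that all loops in one colour are trivial. There remain $\omega_{112}$, $\omega_{122}$, and the unit cells $\eta_1$ on $g_{12}\cdot s_1S_2$ and $\eta_2$ on $g_{12}\cdot S_1s_2$. In a law, the two triangles and $\axV(12)$ give the independent equations
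\[
\omega_{112}+\eta_1=0,\qquad\omega_{122}+\eta_2=0,\qquad\eta_1+\eta_2=0.
\]
So three loops with colour set $I$ are needed.
\item If $|I|$ is 3 or 4, choose a chain $c$ of degree 4 with colour set $I$. Lemma~\ref{lem:independent} gives data that are not a law, although their restrictions to all proper subsets of $I$ are laws. So one loop with colour set $I$ is needed.
\end{itemize}

(ii) Definition~\ref{def:system} gives the upper bound. By Lemma~\ref{lem:independent}, a complete set of standard conditions contains every $\axA(c)$. Now use scalar models in which all $\omega_c$ vanish, so that all $\axA(c)$ hold. For one colour, the triangle imposes $\lambda+\rho=0$, so one further condition is needed. For two colours, with the scalars in a single colour set to zero, the triangles impose $\eta_1=\eta_2=0$, so two further conditions are needed. This gives $n+2\binom n2=n^2$ further conditions in all.
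\end{proof}

\begin{rmk}
For $n=2$, four equations are taken up by the two pseudomonads. The two minima, $7$ and $9$, therefore correspond to the three axioms of Theorem~\ref{thm:three} and to Walker's five.
\end{rmk}

\appendix

\section{Some models}\label{app:models}

\begin{lemma}\label{lem:zero}
Data with colours in $I\subseteq\{1,\dots,n\}$ extend to $n$-data, in a suitable Gray-category, in such a way that every loop whose colour set is not contained in $I$ is trivial.
\end{lemma}

\begin{proof}
We may assume that the Gray-category has one object. Adjoin to its hom-2-category a new strictly terminal object $0$, with no morphisms to the old objects, and put $0A=A0=0$ for all 1-cells $A$. Every new cell has target 1-cell $0$. So the operations extend uniquely and the axioms of a Gray-category still hold. Put $S_k=0$ for $k\notin I$. The remaining data have target 1-cell $0$ and are therefore uniquely determined. The loops in the statement also have target $0$, so they are trivial.
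\end{proof}

\begin{lemma}\label{lem:independent}
For each chain $c$ of degree $4$, there are $n$-data satisfying every standard condition except $\axA(c)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:zero} we may assume that all colours occur in $c$. We work in the strict 3-category of 2-categories, where a strict monoidal category $B_i$ gives a 2-monad $S_i=B_i\times(-)$ on $\mathbf{Cat}$. Let $B$ be the strict monoidal groupoid whose objects are the integers, each with automorphism group $\mathbb Z$ and with no other morphisms. Its tensor product is addition of objects and of morphisms.

Suppose that $c$ has a repeated colour, so that $c=b^{(r)}$ for a chain $b$ of degree 3. Let every $B_i$ be $B$ and every $g_{ij}$ with $i<j$ the symmetry. Let all generating 3-cells be identities, except $\omega_b$. Its component at $(x_1,x_2,x_3)$ is the automorphism
\[
w(x_1,x_2,x_3)=x_r\,x_1x_2x_3
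\]
of one fixed factor of the target. The conditions $\axU$ and $\axV$ hold, because $w$ vanishes when any variable is zero. The cell $\omega_b$ appears in $\axA(c')$ only if $c'$ is obtained from $b$ by doubling a letter, say of colour $i$. By Table~\ref{tab:induction}, that condition then says that $w$ is a cocycle of the group $\mathbb Z$ in its variables of colour $i$. Now $w$ is a product of two linear functions and the function $x_r^2$, and the coboundary of $x^2$ is $-2xx'$. By the Leibniz rule for cup products, the condition fails exactly when $x_r$ has colour $i$, that is, when $c'=c$.

Finally, let $c=1234$. Take $B_1=B_2=B_3=B$ and let $B_4$ be the discrete group $\{\pm1\}$. It acts on $B_3$ by strict monoidal automorphisms, trivially on objects and by multiplication on morphisms. Put $g_{34}(a,\sigma)=(\sigma,\sigma a)$, and let the other $g_{ij}$ be symmetries. All generating 3-cells can be taken to be identities. We do so, except that $\omega_{123}$ has component $x_1x_2x_3$ in the factor $B_3$. As above, all standard conditions in at most three colours hold. In the form (D) of $\axA(1234)$, the cell $\omega_{123}$ appears once on each side, once before and once after the crossing $g_{34}$. The condition therefore reads $\sigma x_1x_2x_3=x_1x_2x_3$, which fails for $\sigma=-1$.
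\end{proof}

\end{document}
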